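# Essential spectra of twisted groupoid operators without the Effros–Hahn theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Măntoiu and Nistor expressed the essential spectrum of an operator from an amenable twisted groupoid C\*-algebra as a union, without closure, of spectra of boundary operators. Their proof rests on the generalized Effros–Hahn theorem. We replace that theorem by a short argument with nested compact sets, and prove the whole result from the definition of amenability. The proof uses only the regular representations and also covers inner exact groupoids.

## 1. The theorem

### Notation

Let $G$ be a locally compact Hausdorff groupoid with unit space $X$, source and range maps $d,r$, a right Haar system $(\lambda_x)$, and a continuous normalized $\mathbb T$-valued 2-cocycle $\omega$. Write $G_x=d^{-1}(x)$ and $G_S=d^{-1}(S)$. Let $\lambda^x$ be the image of $\lambda_x$ under inversion, and let $Q_x$ be the closure of the orbit $r(G_x)$.

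The twisted convolution algebra $C_c(G)$ acts on $L^2(G_x,\lambda_x)$ by
$$
\pi_x(f)u(\xi)=\int f(\xi\eta^{-1})\,\omega(\xi\eta^{-1},\eta)\,u(\eta)\,d\lambda_x(\eta).\tag{1}
$$
Let $A$ be its completion in the norm $\sup_x\|\pi_x(f)\|$. This is the algebra of [MN], where the full algebra is identified with the reduced one. For $a\in A$ and $S\subset X$, put
$$
\|a\|_S=\sup_{x\in S}\|\pi_x(a)\|,\qquad \|a\|_\emptyset=0 .
$$

For a closed invariant set $Y\subset X$, let $A_Y$ be the algebra of $G_Y$. Restriction of functions extends to a surjection $A\to A_Y$, $a\mapsto a_Y$, with $\|a_Y\|=\|a\|_Y$. Call its kernel $I_Y$.

A multiplier $F\in M(A)$ has images $F_Y\in M(A_Y)$ and $H_x=\pi_x(F)$. Let $S_Y(F)$ be the spectrum of $F_Y$ in $M(A_Y)/A_Y$; it is empty if $A_Y$ is unital. The essential spectrum means the spectrum in the Calkin algebra.

We call $(G,\omega)$ *inner exact* (cf. [AD]) if $C_c(G_{X\setminus Y})$ is dense in $I_Y$ for every closed invariant $Y$. Equivalently, for all such $Y$,
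$$
\|a\|_Y=\operatorname{dist}\big(a,\,C_c(G_{X\setminus Y})\big)\qquad(a\in A).\tag{E}
$$
By restricting the approximating functions, one sees that (E) passes to each $G_Y$.

### Statement

**Theorem.** *Suppose that $G$ is amenable, or more generally that $(G,\omega)$ is inner exact. Let $F\in M(A)$ and let $Y\subset X$ be closed and invariant.*

**(a)** *For every $a\in A$ there is $x\in X$ with $\|\pi_x(a)\|=\|a\|$.*

**(b)** $\operatorname{sp}(F_Y)=S_Y(F)\cup\bigcup_{x\in Y}\operatorname{sp}(H_x)$.

**(c)** *If $Y=\bigcup_jQ_{x_j}$, then*
$$
\bigcup_{x\in Y}\operatorname{sp}(H_x)=\bigcup_j\operatorname{sp}(H_{x_j})=\bigcup_j\operatorname{sp}(F_{Q_{x_j}}).
$$

**(d)** *Let $G$ be σ-compact, for instance second countable. Let $z\in X$ have trivial isotropy and a locally closed orbit $O$. Put $Q=\overline O$ and $B=Q\setminus O$. Then*
$$
\operatorname{sp}_{\rm ess}(H_z)=S_Q(F)\cup\operatorname{sp}(F_B)=S_Q(F)\cup\bigcup_{x\in B}\operatorname{sp}(H_x).
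$$

Parts (b) and (c) contain [MN, Theorem 3.1].

The main result [MN, Theorem 3.6] is (d), together with (c) for $Y=B$, in the case $F=a+s1$. Indeed, if $A_Q$ is non-unital then $S_Q(F)=\{s\}$, and $\{s\}\cup\operatorname{sp}(F_B)$ is the spectrum of $a_B+s1$ in $A_B$ with a unit adjoined. Testing whether $0$ lies in these sets gives all the Fredholm criteria of [MN]. For example:

> $H_z$ is Fredholm if and only if $s\neq0$ and $H_x$ is invertible for every $x\in B$.

If $A_Q$ is unital, then $s$ is not determined by $F_Q$. The term $\{s\}$ and the corresponding Fredholm condition in [MN] must then be omitted. Our formulation does this automatically.

Section 6 treats the remaining general theorems of [MN], on numerical ranges and localization.

### Previous proofs and what is new

The difficulty lies in (a), because $x\mapsto\|\pi_x(a)\|$ is only lower semicontinuous.

- Exel [Ex] proved (a) for second countable amenable étale groupoids with compact unit space. Nistor and Prudhon [NP] removed the étale and compactness assumptions. Both proofs use induced representations and the generalized Effros–Hahn theorem of Ionescu and Williams [IW].
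- Măntoiu and Nistor [MN] added the cocycle by passing to the circle extension of $G$ and using the decomposition theorem of Brown and an Huef [BaH]. They also use exactness of full groupoid algebras, equality of the full and reduced norms, and a faithfulness theorem of Khoshkam and Skandalis. For untwisted Fredholm criteria, see [CNQ].
- Austin and Zhang [AZ] treated untwisted σ-compact amenable groupoids by reducing to the second countable case. Their proof therefore also depends on [IW].
- Direct proofs of the Fredholm criterion are known for band-dominated operators. They are due to Lindner and Seidel [LS] on $\mathbb Z^n$, and to Špakula and Willett [ŠW] on discrete spaces with property A.

I know of no earlier proof in the generality of [MN] that avoids [IW].

The proof below uses none of these results. It needs no irreducible or induced representations, no disintegration theorem, no full C\*-algebra and no circle extension. The new step is Section 3, which derives (a) from (E). That amenability implies (E) is known, but Section 5 proves it directly, so that no work is left to a citation.

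The argument also gives more: (a)–(c) need no countability assumption, and inner exactness suffices throughout. Exel [Ex, §1] asked whether (a) holds without amenability. The answer is yes for inner exact groupoids, which include the transformation groupoids of all actions of exact groups. I have not found this in the literature.

## 2. Preliminaries

We use basic C\*-algebra theory and the following facts from the construction of $A$ [Re1, Chapters I and II].

- The maps $r,d$ are open. Hence the saturation $[V]=r(d^{-1}(V))$ of an open set $V$ is open.
- Integrating a continuous compactly supported function on a fibre product against the Haar system, in one variable, gives a continuous compactly supported function of the other variables.
- Each $\pi_x$ is a nondegenerate \*-representation. By Schur's test,
$$\|f\|\le\|f\|_I:=\sup_x\max\Big(\int|f|\,d\lambda_x,\int|f|\,d\lambda^x\Big).$$

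**Lemma 1.** *For $a\in A$, the function $x\mapsto\|\pi_x(a)\|$ is constant on orbits and lower semicontinuous. Consequently $\pi_x$ is faithful on $M(A_{Q_x})$.*

*Proof.* For $\gamma\in G$, define a unitary
$$
R_\gamma:L^2(G_{d(\gamma)})\to L^2(G_{r(\gamma)}),\qquad R_\gamma u(\xi)=\overline{\omega(\xi,\gamma)}\,u(\xi\gamma).
$$
The cocycle identity for $(\xi\eta^{-1},\eta,\gamma)$ shows that $R_\gamma$ intertwines $\pi_{d(\gamma)}$ and $\pi_{r(\gamma)}$. This gives constancy on orbits.

If $f\in C_c(G)$ and $\|\pi_x(f)\|>t\ge0$, then some $u\in C_c(G)$ satisfies
$$
\int|f*u|^2\,d\lambda_x>t^2\int|u|^2\,d\lambda_x .
$$
This inequality persists near $x$. So lower semicontinuity holds for $f$, and it passes to $a\in A$ by uniform approximation.

It follows that $\|a\|_{Q_x}=\|\pi_x(a)\|$. Thus $\pi_x$ is faithful on $A_{Q_x}$, and hence on its multiplier algebra. ∎

## 3. The norm is attained

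*Proof of (a), assuming (E).* We may assume $\|a\|=1$. By Lemma 1, the sets
$$
U_n=\{x:\|\pi_x(a)\|>1-1/n\}
$$
are open and invariant. We need a point in all of them.

Call an open set $V\subset X$ *large* if $\|a\|_{X\setminus[V]}<1$. Then $X$ is large and $\emptyset$ is not. Large sets can be shrunk in two ways.

1. *If $V$ is large, so is $V\cap U_n$.* Indeed, $X\setminus[V\cap U_n]=(X\setminus[V])\cup(X\setminus U_n)$.

2. *If $V$ is large, there is a large $W$ whose closure is compact and contained in $V$.* By (E), there is $f\in C_c(G_{[V]})$ with $\|a-f\|<1$. As $W$ runs through the open sets with compact closure in $V$, the sets $[W]$ form an upward directed open cover of $[V]$. So one of them contains the compact set $d(\operatorname{supp}f)$. Then $\pi_x(f)=0$ for $x\notin[W]$, and therefore $\|a\|_{X\setminus[W]}\le\|a-f\|<1$.

Starting from $V_0=X$, we obtain large sets $V_n$ with compact closures $\overline{V_n}\subset V_{n-1}\cap U_n$. These closures are nonempty and nested, so they have a common point. That point lies in every $U_n$. ∎

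The nesting is modelled on the proof of Baire's theorem for locally compact spaces.

## 4. Spectra and essential spectra

We continue to assume (E). The next lemma uses the functional calculus argument of Roch; see [Ex, §3] and [NP].

**Lemma 2.** *The spectrum of $F$ in $M(A)/I_Y$ is $S_X(F)\cup\bigcup_{x\in Y}\operatorname{sp}(H_x)$.*

*Proof.* The inclusion $\supset$ holds because unital homomorphisms preserve invertibility.

For the converse, subtract a scalar from $F$. We may then suppose that $F$ is invertible modulo $A$ but not modulo $I_Y$, and we must find $x\in Y$ with $H_x$ not invertible.

One of $F^*F$ and $FF^*$, call it $P$, is not invertible modulo $I_Y$. Choose $\delta>0$ with $P\ge\delta$ modulo $A$. Then $a=(\delta-P)_+$ belongs to $A$, and its norm modulo $I_Y$ is $\delta$. By (a), applied to $G_Y$, some $x\in Y$ satisfies
$$\|(\delta-\pi_x(P))_+\|=\delta .$$
Hence $0\in\operatorname{sp}(\pi_x(P))$, so $H_x$ is not invertible. ∎

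*Proof of (b).* Apply Lemma 2 to the groupoid $G_Y$ and its whole unit space. ∎

*Proof of (c).* By Lemma 1, $\operatorname{sp}(H_{x_j})=\operatorname{sp}(F_{Q_{x_j}})$. This set contains $\operatorname{sp}(H_x)$ for every $x\in Q_{x_j}$. ∎

*Proof of (d).* Replace $G$ by $G_Q$, so that $O$ is open and dense in $X=Q$.

We first check the standard fact that $G_O$ is a pair groupoid. The map $r:G_z\to O$ is a continuous bijection; let $\sigma$ be its inverse. Since $G_z$ is σ-compact, Baire's theorem gives a compact $C\subset G_z$ such that $r(C)$ contains a nonempty open set $V$. By compactness, $\sigma$ is continuous on $r(C)$, hence on $V$. Now
$$\sigma(r(\gamma))=\gamma\,\sigma(d(\gamma)),$$
and $r:d^{-1}(V)\to O$ is an open surjection. So $\sigma$ is continuous on $O$. Thus $(\xi,\eta)\mapsto\xi\eta^{-1}$ is a homeomorphism $G_z\times G_z\to G_O$, with inverse $\gamma\mapsto(\sigma(r(\gamma)),\sigma(d(\gamma)))$.

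By (1), $\pi_z(C_c(G_O))$ therefore consists exactly of the integral operators with kernels in $C_c(G_z\times G_z)$. These are dense in the compact operators. By Lemma 1, $\pi_z$ is isometric on $M(A)$, so by (E) it maps $I_B$ onto the compact operators. Hence $\pi_z$ embeds $M(A)/I_B$ unitally in the Calkin algebra. Lemma 2 gives
$$
\operatorname{sp}_{\rm ess}(H_z)=\operatorname{sp}_{M(A)/I_B}(F)=S_Q(F)\cup\bigcup_{x\in B}\operatorname{sp}(H_x).
$$
The remaining equality follows from
$$\bigcup_{x\in B}\operatorname{sp}(H_x)\subset\operatorname{sp}(F_B)\subset\operatorname{sp}_{M(A)/I_B}(F).\qquad∎$$

## 5. Amenability implies (E)

We use the usual description of amenability by approximately invariant densities ([ADR, Proposition 2.2.13]; see also [Re2, §2]). There is a net of functions $0\le m_i\in C_c(G)$ with $\int m_i\,d\lambda^x\le1$ for all $x$, such that
$$
\int m_i\,d\lambda^x\to1,\qquad \int|m_i(\xi\zeta)-m_i(\zeta)|\,d\lambda^{d(\xi)}(\zeta)\to0,
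$$
uniformly for $x$ and $\xi$ in compact sets.

We use the translates of $\sqrt{m_i}$ as an approximate quadratic partition of unity. This is the device behind the IMS formula and operator norm localization.

**Lemma 3.** *If $G$ is amenable, then (E) holds.*

*Proof.* The inequality $\le$ in (E) is clear, and both sides are continuous in $a$. So fix $f\in C_c(G)$ and $\varepsilon>0$. We find an element of $C_c(G_{X\setminus Y})$ within $\|f\|_Y+2\varepsilon$ of $f$.

For $g=\sqrt{m_i}$ and $\psi\in C_b(X)$, define $\phi_\psi\in C_c(G)$ by
$$
\phi_\psi(\xi)=\int\psi(d(\zeta))\,g(\xi\zeta)\,g(\zeta)\,d\lambda^{d(\xi)}(\zeta).
$$
Cauchy–Schwarz gives $0\le\phi_1\le1$. Since $\sqrt{st}\ge t-|s-t|$, we have $\phi_1\to1$ uniformly on compact sets. Fix $i$ such that
$$\|f-\phi_1f\|_I\le\varepsilon,$$
where the product is pointwise.

Choose $\chi\in C_c(G)$ with $0\le\chi\le1$ and $\chi=1$ on $\operatorname{supp}g$. Regard $\chi$ as a multiplication operator, and put
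$$T_y=\chi\,\pi_y(f)\,\chi,\qquad h(y)=\|T_y\|\le\|\pi_y(f)\| .$$

*Step 1: $h$ is upper semicontinuous and compactly supported.* The kernels of the $T_y$ form one continuous compactly supported function on $\{(\xi,\eta):d(\xi)=d(\eta)\}$. The same holds for $(T_y^*T_y)^n$, so its Hilbert–Schmidt norm is continuous and compactly supported in $y$. Since
$$\|T_y\|^{2n}\le\|(T_y^*T_y)^n\|_{HS}\le\|T_y\|^{2n-2}\,\|T_y^*T_y\|_{HS},$$
we have $h(y)=\inf_n\|(T_y^*T_y)^n\|_{HS}^{1/(2n)}$. This proves the claim.

*Step 2: $\|\phi_\psi f\|\le\sup_X(|\psi|\,h)$.* Let $u,v\in C_c(G_x)$. For $\gamma\in G_x$, put $u_\gamma(\xi)=g(\xi\gamma^{-1})u(\xi)$, and define $v_\gamma$ likewise. The substitution $\zeta=\eta\gamma^{-1}$ gives
$$
\phi_\psi(\xi\eta^{-1})=\int\psi(r(\gamma))\,g(\xi\gamma^{-1})\,g(\eta\gamma^{-1})\,d\lambda_x(\gamma)\qquad(\xi,\eta\in G_x).
$$
By Fubini's theorem and $\phi_1\le1$,
$$
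\langle\pi_x(\phi_\psi f)u,v\rangle=\int\psi(r(\gamma))\,\langle\pi_x(f)u_\gamma,v_\gamma\rangle\,d\lambda_x(\gamma),
\qquad \int\|u_\gamma\|^2\,d\lambda_x(\gamma)\le\|u\|^2,
$$
and the same bound holds for $v$. The vectors $R_\gamma u_\gamma=g\,R_\gamma u$ and $R_\gamma v_\gamma=g\,R_\gamma v$ are supported where $\chi=1$. Hence
$$
|\langle\pi_x(f)u_\gamma,v_\gamma\rangle|=|\langle T_{r(\gamma)}R_\gamma u_\gamma,R_\gamma v_\gamma\rangle|\le h(r(\gamma))\,\|u_\gamma\|\,\|v_\gamma\|.
$$
Cauchy–Schwarz in $\gamma$ proves the claim.

*Step 3: cutting off.* By Step 1, the set $L=\{h\ge\|f\|_Y+\varepsilon\}$ is compact. It is disjoint from $Y$. Choose $\psi\in C_c(X\setminus Y)$ with $0\le\psi\le1$ and $\psi=1$ on $L$.

If $\phi_\psi(\xi)\ne0$, then $d(\xi)$ lies in $r\big(\operatorname{supp}g\cap d^{-1}(\operatorname{supp}\psi)\big)$. This set is compact, and it misses $Y$ because $Y$ is invariant. So $\phi_\psi f\in C_c(G_{X\setminus Y})$. By Step 2,
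$$
\|f-\phi_\psi f\|\le\|f-\phi_1f\|+\|\phi_{1-\psi}f\|\le\|f\|_Y+2\varepsilon.\qquad∎
$$

This completes the proof of the Theorem.

## 6. Complements

Nothing in this section is needed for the Theorem. Here $G$ is second countable and amenable, as in [MN].

### Numerical ranges

Write $\operatorname{nr}$ for the algebraic numerical range. The following is [MN, Theorems 3.10 and 3.13].

**Corollary 4.** *For $F=a+s1$, with $Y$, $z$, $Q$ and $B$ as in the Theorem,*
$$
\operatorname{nr}(F_Y)=\overline{\rm co}\Big(\{s\}\cup\bigcup_{x\in Y}\operatorname{nr}(H_x)\Big),\qquad
\operatorname{nr}_{\rm ess}(H_z)=\overline{\rm co}\Big(\{s\}\cup\bigcup_{x\in B}\operatorname{nr}(H_x)\Big).
$$
*The term $\{s\}$ is omitted if $A_Y$, respectively $A_Q$, is unital.*

*Proof.* The compact convex set $\operatorname{nr}(T)$ has support function $\theta\mapsto\max\operatorname{sp}(\operatorname{Re}(e^{-i\theta}T))$. Apply (b) and (d) to $\operatorname{Re}(e^{-i\theta}F)$. This shows that the two sides of each formula have the same support function. ∎

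Compare Hagger's result for band operators [Ha, Theorem 11].

### Localization

Let $z$ have an open dense orbit and trivial isotropy. A bounded Borel function $\psi$ on $X$ acts on $L^2(G_z)$ by multiplication by $\psi\circ r$. In the same way, $C_b(X)\subset M(A)$.

Let $Y$ be closed and invariant, let $F\in M(A)$ be normal, and let $\kappa\in C(\mathbb C)$ vanish on $\operatorname{sp}(F_Y)$. Consider the property
$$
\inf_W\|1_W\,\kappa(H_z)\|=0,\tag{2}
$$
where $W$ runs over the open neighbourhoods of $Y$. For self-adjoint $F$, inserting $e^{itH_z}$ before $\kappa(H_z)$ does not change this norm. So (2) is also a non-propagation estimate, uniform in $t$.

Theorem 5.1 of [MN] asserts (2) for all normal multipliers, when $Y$ is a boundary quasi-orbit and $\operatorname{supp}\kappa$ misses $\operatorname{sp}(F_Y)$. In that generality it is false.

**Example.** Let $\mathbb R$ act by translation on $\mathbb R\cup\{\infty\}$, with $\omega=1$, $z=0$ and $Y=\{\infty\}$. On $L^2(\mathbb R)$, the ideal $I_Y$ is the algebra $\mathcal K$ of compact operators, and
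$$A=\{\varphi(D):\varphi\in C_0(\mathbb R)\}+\mathcal K,\qquad D=-i\,d/dt .$$
Let $F$ be the projection onto the closed span of the vectors $e_n(t)=e^{int}1_{[n,n+1]}(t)$, $n\ge1$.

For $\varphi\in C_c(\mathbb R)$, Fourier transformation gives $\|\varphi(D)e_n\|=O(1/n)$, so $\varphi(D)F$ is Hilbert–Schmidt. Hence $AF$ and $FA$ lie in $\mathcal K$. Thus $F\in M(A)$ and $F_Y=0$. Take $\kappa$ vanishing near $0$ with $\kappa(1)=1$. Then $\kappa(F)=F$, and $\|1_WF\|=1$ for every neighbourhood $W$ of $\infty$.

The exact condition follows at once from (E).

**Corollary 5.** *Property (2) holds if and only if*
$$\inf_\psi\operatorname{dist}(\psi\,\kappa(F),A)=0,$$
*where $\psi$ runs over the continuous functions $X\to[0,1]$ equal to $1$ near $Y$.*

*Proof.* Put $T=\kappa(F)$, so that $T_Y=0$. Suppose $\|\psi T-a\|<\varepsilon$ with $a\in A$. Then $\|a\|_Y<\varepsilon$, so (E) gives $f\in C_c(G_{X\setminus Y})$ with $\|\psi T-f\|<2\varepsilon$. For $W=\operatorname{int}\{\psi=1\}\setminus r(\operatorname{supp}f)$,
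$$\|1_W\pi_z(T)\|=\|1_W\pi_z(\psi T-f)\|<2\varepsilon .$$
Conversely, given $W$, choose such a $\psi$ supported in $W$. By Lemma 1, $\|\psi T\|=\|\pi_z(\psi T)\|\le\|1_W\pi_z(T)\|$. ∎

The condition holds in each of the following cases.

- $F=a+s1$ and $A_Y$ is non-unital. Then $s\in\operatorname{sp}(F_Y)$, so $\kappa(F)\in A$.
- $F=a+V$ with $V\in C_b(X)$, and $\kappa$ vanishes on $V(Y)$. Then $\kappa(F)-\kappa\circ V\in A$, and $\kappa\circ V$ is small near $Y$.
- $G$ is étale and $Y$ is compact. Then one can take $\psi\in C_c(X)\subset A$.
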